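\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathscr T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ph}{\widehat p}
\newcommand{\qh}{\widehat q}
\newcommand{\bp}{\bar\partial}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\BCOV}{\mathrm{BCOV}}
\newcommand{\mon}{\mathrm{mon}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
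\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{An Exact Genus-One Calabi--Yau/Landau--Ginzburg Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f:\C^n\to\C$ be a quasi-homogeneous polynomial with an isolated critical point. We evaluate its equivariant Landau--Ginzburg torsion in terms of the Koszul complex of $df$ and the $tt^*$ metric, with no undetermined constant. We deduce that, for a Calabi--Yau hypersurface in the smooth locus of a weighted projective space, the Landau--Ginzburg genus-one term is the BCOV invariant plus an explicit constant. In ordinary projective space this determines the constant in a recent theorem of Tang and Yan, and extends that theorem to plane cubics. We also prove the correspondence, up to a constant, for the mirror of the Dwork pencil.
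\end{abstract}

\section{Introduction}
\subsection{Overview}

Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} expressed the genus-one amplitude of the B-model on a Calabi--Yau (CY) manifold through holomorphic analytic torsion. Fang--Lu--Yoshikawa \cite{FLY} in dimension three, and Eriksson--Freixas i Montplet--Mourougane \cite{EFM} in general, turned it into an invariant $F_1^{\BCOV}$ of the complex structure. In \cite{EFM2} this invariant is computed, up to a constant, for hypersurfaces and for their mirror families.

On the Landau--Ginzburg (LG) side, the $tt^*$ geometry of Cecotti--Vafa \cite{CV} was given an analytic foundation by Fan \cite{Fan}. Fan--Fang \cite{FF} attached torsion invariants to quasi-homogeneous singularities, which were studied further by Tang \cite{Tang}. Fan and Fang expected these invariants, or equivariant versions of them, to match the BCOV torsion under the CY/LG correspondence.

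At genus zero the B-model correspondence is proved in \cite{FanLanYang,TY}. At genus one, Tang--Yan \cite{TY1} recently defined a term $F_1^{\LG}(f)$ for $f$ homogeneous of degree $n$ in $n\ge4$ variables. They proved that $F_1^{\LG}(f)-F_1^{\BCOV}(X_f)$ is a constant $C_n$, by showing that it is pluriharmonic and extends across the discriminant. This argument does not give the value of $C_n$, and their paper does not treat unequal weights or other symmetry groups.

In this paper we compute the two sides separately. Let $n\ge3$, and let $k_1,\dots,k_n$ be pairwise coprime positive integers, each dividing $m=k_1+\dots+k_n$. Let $f$ have degree $m$ for the weights $k_j$ and an isolated critical point at the origin. The conditions on the weights say that $\C^*$ acts freely on $\{f=0\}\setminus\{0\}$. Thus $X_f\subset\mathbb P(k_1,\dots,k_n)$ is a CY manifold of dimension $n-2$. In dimension three these are the quintic, sextic, octic and dectic threefolds.

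\paragraph{Main Theorem.} \emph{For every such $f$,}
\[
F_1^{\LG}(f)=F_1^{\BCOV}(X_f)+C(k),
\]
\emph{where $C(k)$ is the finite expression \eqref{eq:Ck} in the weights. If all $k_j=1$, so that $\chi(X_f)=\chi=((1-n)^n+n^2-1)/n$, then $C(k)=C_n$ is given by}
\begin{equation}\label{eq:Cn}
\begin{aligned}
-2C_n={}&\chi\Big(2\zeta'(-1)+\frac{n\log4\pi+\log n}{12}\Big)
+n\sum_{l=1}^{n-1}(2l-n)\log\Gamma\Big(\frac ln\Big)\\
&+\binom n3\log2\pi
+\Big(\frac{(n-2)(n^2+3n-6)}{12}-\Big\lfloor\frac{(n-2)^2}4\Big\rfloor\Big)\log n .
\end{aligned}
\end{equation}

For example, $e^{-2C_3}=6\pi\,\Gamma(2/3)^3/\Gamma(1/3)^3$. The proof does not use the results of \cite{TY1}. It has two parts.
\begin{itemize}
\item We evaluate the LG torsion of every quasi-homogeneous isolated singularity (Theorem~\ref{thm:closed}). After twisting by a rotation with an isolated fixed point, the torsion is computed by deforming to Fock space. The singularity that appears as the rotation is turned off is controlled by a small-time expansion.
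\item We compute the BCOV invariant from the arithmetic Riemann--Roch theorem over $\Z$, using explicit integral generators of the determinants of cohomology.
\end{itemize}

\begin{remark}[Sources of the method]
The first part adapts two ideas from the compact case. One is the comparison of Quillen metrics along Koszul resolutions, where the $R$-genus appears \cite{Bis,BL}. The other is the Bismut--Goette comparison of equivariant and infinitesimal torsion \cite{BG}. The cancellation in Lemma~\ref{lem:loop} is related to the Brownian bridge calculation in \cite[\S2]{TY1}. The second part follows the approach of \cite[\S2]{EFM2}, keeping track of every prime.
\end{remark}

\begin{remark}[What is not proved]
One expects the correspondence for every CY orbifold $X_f/G$ and its crepant resolutions. Theorem~\ref{thm:closed} evaluates the LG side for all diagonal groups $G$. When $X_f/G$ is singular, however, we carry out the comparison only for the mirror family (Theorem~\ref{thm:mirror}).
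\end{remark}

\subsection{The settings}
\subsubsection{The equivariant torsion}
Let $f$ be quasi-homogeneous of any degree $m$, with weights $k_j$ and an isolated critical point at $0$. We make the usual assumption $q_j:=k_j/m\le\frac12$. Let $\Delta_f$ be the Laplacian of $\bp_f=\bp+df\wedge$ for the Euclidean metric, in which $|dz_j|^2=2$. Put $\cE=\sum k_jz_j\partial_{z_j}$ and
\[
E=\tfrac1m(\Lie_{\cE}-\Lie_{\bar\cE}),\qquad \ph=N^{1,0}-E,\qquad \qh=N^{0,1}+E,\qquad N=\ph+\qh,
\]
where $N^{1,0}$ and $N^{0,1}$ measure the bidegree. Then $\ph$ commutes with $\bp_f$ and $\Delta_f$.

Let $g=\operatorname{diag}(g_1,\dots,g_n)$ be a symmetry of $f$ of finite order. For $h>0$ set
\[
\square_h=\tfrac12h^2\Delta_{f/h},\qquad
\Theta_g(t,h)=\Str\big(g^*\ph\qh\,(e^{-t\square_h}-P)\big),
\]
where $P$ projects onto $\ker\square_h$. We write $\FP$ for the constant term, as $h\to0$, of an expansion $ah^{-2}+b\log h+c+o(1)$. Euler's constant is $\gE$.

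\begin{definition}
The equivariant LG torsion is
\[
\cT_g(f)=-\FP\int_1^\infty\Theta_g(t,h)\frac{dt}t+(\log2-\gE)\,\zeta_g,
\qquad \zeta_g=\FP\Theta_g(1,h).
\]
\end{definition}

If $f$ is homogeneous, then $\Delta_{f/h}$ is unitarily equivalent to $h^{-2/m}\Delta_f$. In that case $\zeta_g$ and $\cT_g$ are the value and minus the derivative at $s=0$ of $\Str(g^*\ph\qh\,\Delta_f^{-s})$, as in \cite{TY1}. For unequal weights this scaling symmetry is lost, and we take the semiclassical regularization above as the definition. We do not claim that it then agrees with zeta regularization.

Let $K=(\Omega^\bullet_{\mathrm{poly}},df\wedge)$. Its cohomology $M$ is finite-dimensional and lies in degree $n$. Harmonic representatives give $M$ the $L^2$ metric $h_f$. The \emph{sector} $(a,\xi)$ is the subspace on which $\ph=n-a$ and $g^*=\xi$. Thus $K_{a,\xi}$ is a finite-dimensional complex whose $l$-forms have weighted degree $(a-n+l)m$. The line
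\[
\det K_{a,\xi}=\bigotimes_l(\det K^l_{a,\xi})^{(-1)^l}\simeq(\det M_{a,\xi})^{(-1)^n}
\]
has a norm $\|\cdot\|_{\mon}$, for which the monomials $z^\nu dz_J$ are orthonormal, and a norm induced by $h_f$. Set
\[
\ell_{a,\xi}=\log\frac{\|\cdot\|^2_{\mon}}{\|\cdot\|^2_{h_f}},\qquad
L_g(u)=\sum_{a,\xi}\xi e^{(n-a)u}\ell_{a,\xi},\qquad
I_g(u)=\prod_j\frac{1-g_je^{(1-q_j)u}}{1-g_je^{-q_ju}} .
\]
Here $I_g(u)=\Str_M(g^*e^{u\ph})$, and $I_g:=I_g(0)=\prod_{g_j=1}(1-1/q_j)\ne0$. For $|x|=1$ define
\[
R(x)=-\partial_s\big(\Li_s(x)-\Li_s(\bar x)\big)\big|_{s=0},\qquad
\varrho(x)=\partial_s\big(\Li_s(x)+\Li_s(\bar x)\big)\big|_{s=-1},
\]
with $\Li_s(1)=\zeta(s)$. Put $v(x)=|1-x|^{-2}$ for $x\neq1$, and $v(1)=\frac1{12}$.

\begin{theorem}\label{thm:closed}
The function $L_g$ is rational in $e^{u/m}$, and
\[
L_g(u)/I_g(u)=c_{-1}(g)u^{-1}+c_0(g)+c_1(g)u+O(u^2).
\]
The coefficient $c_{-1}(g)$ depends only on $f|_{\Fix g}$ and its weights, and $c_0(g)=-\sum_j(R(g_j)+\log2\pi)$. The finite parts above exist, $\zeta_g=I_g\sum_jv(g_j)$, and
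\begin{equation}\label{eq:closed}
\cT_g(f)=I_g\Big(c_1(g)+\sum_{j=1}^n\big(q_j\varrho(g_j)+v(g_j)\log2\big)\Big).
\end{equation}
\end{theorem}

\subsubsection{The genus-one term}
Let $G$ be a finite group of diagonal symmetries of $f$. Let $\chi$ be the Euler characteristic of the CY manifold under comparison, and let $w_0$ be the harmonic representative of $dz_1\wedge\dots\wedge dz_n$.

\begin{definition}
We set
\[
\cT^{\LG}(f,G)=\frac1{|G|}\sum_{g,g'\in G}\cT_g(f|_{\Fix g'}),\qquad
F_1^{\LG}(f,G)=-\frac12\Big(\cT^{\LG}(f,G)+\frac\chi{12}\log h_f(w_0,w_0)\Big).
\]
Terms with $\Fix g'=0$ are zero. We omit $G$ when it is the group $\Z_m$ of $m$-th roots of unity, acting by $g_j=g^{k_j}$.
\end{definition}

For $k_j=1$ and $G=\Z_n$ only $g'=1$ contributes, and we recover the definition in \cite{TY1}.

\begin{theorem}\label{thm:mirror}
Let $n\ge5$, $f_\psi=\sum z_j^n-n\psi z_1\cdots z_n$ with $\psi^n\ne1$, and $G=\{g:g_j^n=1,\ \prod g_j=1\}$. Let $Z_\psi$ be the crepant resolution of $X_{f_\psi}/G$ constructed in \cite{EFM2}. Then $F_1^{\LG}(f_\psi,G)-F_1^{\BCOV}(Z_\psi)$ is independent of $\psi$.
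\end{theorem}

\subsection{Conventions}
Brackets are supercommutators. In \S\ref{sec:LG} the forms $dz_j,d\bar z_j$ are rescaled to have length one. Let $V=\sum|\partial_jf|^2$ and $H=(\partial_j\partial_lf)$. Let $A$ be the endomorphism of the span of the $dz_j,d\bar z_j$ with off-diagonal blocks $H$ and $\bar H$. A hat on a matrix denotes its extension to forms as a derivation. Then $\square_h$ is the Laplacian of $h\bp+df\wedge$, and
\[
\square_h=-h^2\sum\partial_j\bp_j+V+h\widehat A .
\]
With $|z|_q=\sum|z_j|^{1/q_j}\ge1$, homogeneity and $q_j\le\frac12$ give $V\ge c|z|_q$, $|z|^2\le C|z|_q$ and $|A|=o(|z|_q)$. Hence
\begin{equation}\label{eq:growth}
V\ge c|z|^2-C,\qquad |A|=o(V)\quad(z\to\infty).
\end{equation}

\subsection{Organization of the paper}
Theorem~\ref{thm:closed} is proved in \S\ref{sec:LG}. The BCOV invariant is computed in \S\ref{sec:CY}, and the two sides are compared in \S\ref{sec:proof}. The appendix recalls the normalization of the BCOV invariant and the form of arithmetic Riemann--Roch that we use.

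\section{Heat calculus and Brownian loops}\label{sec:LG}

Fix $g$. For real $\alpha$ put $U=g^*e^{-i\alpha\ph}$, $\gamma_j=g_je^{i\alpha q_j}$ and $I=I_g(-i\alpha)$. Call $\alpha$ \emph{regular} if no $\gamma_j$ equals $1$. Set
\[
Y_0=I\sum_j\frac1{1-\gamma_j},\qquad
Y=I\sum_j\Big(\frac1{1-\gamma_j}-\frac1{1-\gamma_je^{-i\alpha}}\Big).
\]

\begin{lemma}\label{lem:rational}
The series $\prod_j(1-g_je^{-q_ju})\,L_g(u)$ contains only terms with $a\le n$. In particular $L_g$ is rational in $e^{u/m}$.
\end{lemma}
\begin{proof}
Adjoin to $K$ odd variables $\epsilon_j$ with the same charges as $z_j$, and add the differential $\epsilon_j\mapsto z_j$. Consider a sector with $a>n$.

Filtering by form degree gives Koszul complexes of $(z_1,\dots,z_n)$. These are exact over $\Z$, so the determinant has modulus one. Filtering by degree in $\epsilon$ gives shifted sectors of $K$. These are exact because $M$ lies in $a\le n-\sum q_j$. By multiplicativity of determinants, the alternating sum of their numbers $\ell$ vanishes.
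\end{proof}

\subsection{Quillen metrics}
For $0\le b\le1$ and $0<h\le1$, give the complex of $\bp_f$ the measure $e^{-b|z|^2/h^2}d^{2n}z$ and the lengths $|dz_j|=1$, $|d\bar z_j|=h$. The unitary map $\phi\mapsto h^{n+N^{0,1}}e^{-b|z|^2/2}\phi(hz)$, applied to coefficients, turns $\bp_f$ into
\[
D=\sum_jd\bar z_j\wedge\big(\bp_j+\tfrac b2z_j\big)+\sum_j(\partial_jf)(hz)\,dz_j\wedge
\]
on the standard $L^2$ space. Its Laplacian is
\[
\square_{b,h}=\square_{b,0}+V(hz)+h\widehat A(hz).
\]
Here $\square_{b,0}$ is the Landau operator. For $b>0$ it has spectrum $b\Z_{\ge0}$, and its kernel is the closure of $e^{-b|z|^2/2}K$. A dilation identifies $\square_{0,h}$ with $\square_h$.

Choose nonzero $\sigma_{a,\xi}\in\det K_{a,\xi}$, equal to $1$ when $M_{a,\xi}=0$. For any family of norms, $\log\|\sigma\|^2$ will mean $\sum\xi e^{-i\alpha(n-a)}\log\|\sigma_{a,\xi}\|^2$. With the $L^2$ norm $\|\cdot\|_{b,h}$ on harmonic forms, define
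\begin{equation}\label{eq:Q}
\cQ_{b,h}(\alpha)=\log\|\sigma\|_{b,h}^2-\int_1^\infty\Str\big(U(N-n)e^{-t\square_{b,h}}\big)\frac{dt}t .
\end{equation}

\begin{proposition}\label{prop:heat}
\begin{enumerate}[(i)]
\item For $h,t>0$ the kernel of $e^{-t\square_{b,h}}$ is a Schwartz function, smooth in $(b,h,t)$. At $t=1$ it is bounded by $Ce^{-|x-y|^2}$, and it differs from the kernel for $h=0$ by at most $Ch(1+|x|+|y|)^Ce^{-|x-y|^2}$. The constants are independent of $b$ and $h$.
\item Taking cohomology classes identifies $\ker\square_{b,h}$ with $M$.
\item We have
\[
\partial_b\cQ_{b,h}=-\Str(U|z|^2e^{-\square_{b,h}}),\qquad
h\partial_h\cQ_{0,h}=2\Str(UN^{0,1}e^{-\square_h}).
\]
\item The function $\log\|\sigma\|^2_{0,h}$ is affine in $\log h$, and $\Str(g^*(N-n)e^{-t\square_h})=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Use the Feynman--Kac--It\^o formula with matrix potential (see \cite{Gu}). The magnetic term contributes a phase. By \eqref{eq:growth}, the ordered exponential is bounded by $C\exp(\frac12\int V)$. Differentiation in the endpoints or the parameters produces only polynomial factors, and the remaining factor $\exp(-\frac12\int V)$ gives Gaussian decay. The last estimate follows by differentiating in $h$. The same formula shows that the heat semigroup acts continuously on Schwartz forms.

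(ii) For $b=0$ this is the Hodge theorem of \cite{Fan}; the following argument covers all $b$. Outside a ball, $Z=V^{-1}\sum\overline{\partial_jf}\,\partial_j$ satisfies $Zf=1$. Hence $\iota_Z(1+[\bp,\iota_Z])^{-1}$ is a contracting homotopy for $\bp_f$ there. It is a bundle map whose derivatives grow at most polynomially. So the Schwartz forms have the same cohomology as all smooth forms, namely $M$.

The class of a closed form is read off from the Taylor series in $z$ of its $(n,0)$-part. It is therefore continuous and constant along the heat flow. Thus each class has a unique harmonic representative.

(iii) Both variations have the form $\dot D=[B,D]$. In the first, $B=-|z|^2/2$. In the second, $D=h\bp+df\wedge$ and $B=N^{0,1}$. By (i), Duhamel's formula and cyclicity apply. As in \cite{BGS}, they give
\[
\Str(UNe^{-t\square})^{\textstyle\cdot}=2t\partial_t\Str(UBe^{-t\square}).
\]
So the second term of \eqref{eq:Q} varies by $2\Str(UB(e^{-\square}-P))$. If $w$ is the harmonic representative of a fixed class, then $\dot w-Bw$ is exact. So the first term varies by $2\Str(UBP)$.

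(iv) By the K\"ahler identities, harmonic forms are also killed by $\partial_f=\partial+d\bar f\wedge$ and its adjoint. Since $mE=[\partial_f,\iota_{\cE}]-[\bp_f,\iota_{\bar\cE}]$, we get $PEP=0$. Thus $PN^{0,1}P=(n-\ph)P$, an identity going back to Cecotti and Vafa. Applied to $f/h$, it shows that $h\partial_h\log\|\sigma\|^2_{0,h}=2\Str_M(U(n-\ph))$, which is independent of $h$. Finally, powers of the K\"ahler form identify the degrees $n-l$ and $n+l$, and commute with $g^*$ and $\square_h$.
\end{proof}

\subsection{Rotations with an isolated fixed point}
\begin{proposition}\label{prop:fock}
For regular $\alpha$, as $h\to0$, the function $\cQ_{0,h}-Y_0\log h^2$ converges to
\begin{equation}\label{eq:fock}
\cQ:=\log\|\sigma\|^2_{\mon}+I\sum_j\big(R(\gamma_j)+\log\pi\big)+\gE Y .
\end{equation}
\end{proposition}
\begin{proof}
Let $W=\prod|1-\gamma_j|^{2s}$, with $s$ a large integer. This is a trigonometric polynomial in $\alpha$. For $\square_{0,0}$, the integral defining $\Str(UN^{0,1}e^{-\square})$ equals $Y_0$. By Proposition~\ref{prop:heat}(i) and (iii), it follows that
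\[
W\,h\partial_h(\cQ_{0,h}-Y_0\log h^2)=O(h)
\]
uniformly in $\alpha$. So $W(\cQ_{0,h}-Y_0\log h^2)$ converges uniformly, and it suffices to identify the Fourier coefficients of its limit. Each of them involves only finitely many sectors.

\smallskip\noindent\textbf{Step 1: a single sector at $b=1$.}
On a sector, $\square_{1,0}$ has trace class heat operator and kernel $e^{-|z|^2/2}K_{a,\xi}$. By \eqref{eq:growth}, $\square_{1,h}\ge\square_{1,0}-Ch$. Also $\square_{1,h}\to\square_{1,0}$ on each eigenform of $\square_{1,0}$. By the min-max principle, the eigenvalues of $\square_{1,h}$ converge to those of $\square_{1,0}$, and the heat sums converge by domination.

Let $\mathcal S_h$ be the span of the eigenforms with eigenvalue less than $\frac12$. The subcomplex $K_{a,\xi}$ of $\bp_f$ is carried onto $\ker\square_{1,0}$, and the image of $z^\nu dz_J$ has squared norm $\pi^n\nu!\,h^{2|\nu|+2n}$. For small $h$, the spectral projection from this subcomplex to $\mathcal S_h$ is an isomorphism of complexes. It preserves cohomology classes and is asymptotically isometric.

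Put $E_1(\lambda)=\int_1^\infty e^{-t\lambda}dt/t$, so that $E_1(\lambda)=-\log\lambda-\gE+o(1)$ as $\lambda\to0$. The norm of $\sigma$ in $\det\mathcal S_h$ is its $L^2$ norm corrected by $\Str(N\log\square_{1,h})$, taken over the nonzero small eigenvalues. Hence $\mathcal S_h$ contributes to \eqref{eq:Q}
\[
\log\|\sigma\|^2_{\det\mathcal S_h}+\gE\Str_{K_{a,\xi}}(U(N-n))+o(1).
\]

We now assemble the sectors. We have $\sum_lx^l\log l!=(1-x)^{-1}\sum_{l\ge1}x^l\log l$ and $\Str_K(U(N-n))=Y-Y_0$. The nonzero spectrum of $\square_{1,0}$ contributes $-I\sum_j\sum_{l\ge1}\bar\gamma_j^{\,l}e^{-tl}$ to the supertrace in \eqref{eq:Q}. So the Fourier coefficients of $\cQ_{1,h}-Y_0\log h^2$ converge to those of
\begin{equation}\label{eq:step1}
\log\|\sigma\|^2_{\mon}+I\sum_j\Big(\log\pi+\sum_{l\ge1}\big(\gamma_j^l\log l+\bar\gamma_j^{\,l}E_1(l)\big)\Big)+\gE(Y-Y_0).
\end{equation}

\noindent\textbf{Step 2: from $b=1$ to $b=0$.}
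We have $\cQ_{0,h}-\cQ_{1,h}=\int_0^1\Str(U|z|^2e^{-\square_{b,h}})\,db$. After multiplication by $W$, Proposition~\ref{prop:heat}(i) allows us to put $h=0$ in the kernel. By Mehler's formula, the limit on the regular set is
\[
I\sum_j\int_0^1\frac{1-e^{-b}}{(1-\gamma_j)(1-\bar\gamma_je^{-b})}\frac{db}b
=-I\sum_j\sum_{l\ge1}\bar\gamma_j^{\,l}\int_0^1\frac{1-e^{-bl}}b\,db,
\]
the series being summed in the sense of Abel. The last integral equals $E_1(l)+\log l+\gE$. For $x\ne1$ we have $-\sum_{l\ge1}\bar x^l=(1-x)^{-1}$ and $\sum_{l\ge1}(x^l-\bar x^l)\log l=R(x)$. Adding the limit to \eqref{eq:step1} therefore gives \eqref{eq:fock}.
\end{proof}

\subsection{Small-time calculation}
We next need an expansion that is uniform as $h$ and $\alpha$ tend to zero together. Write $(h,\alpha)=\rho(\cos\theta,\sin\theta)$ with $|\theta|\le\pi/2$. Let $\mathsf E$ be the diagonal matrix for which $\widehat{\mathsf E}$ is $N^{0,1}$ or $N$. Correspondingly, let $Y_{\mathsf E}$ be $Y_0$ or $Y+nI$.

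\begin{lemma}\label{lem:loop}
For small $\rho$,
\[
\Str(U\widehat{\mathsf E}e^{-\square_h})=Y_{\mathsf E}+\frac I\alpha\big(\Phi(\alpha/h)-\Phi(\infty)\big)+h\rho\,e(\rho,\theta).
\]
Here $e$ is smooth up to $\rho=0$ and $\theta=\pm\pi/2$. The function $\Phi(s)$ is smooth and even, vanishes at $0$, and is smooth in $1/s$ at infinity. It depends only on $\mathsf E$, $f|_{\Fix g}$ and its weights. The polar part of $Y_{\mathsf E}/I$ at $\alpha=0$ is $\Phi(\infty)/\alpha$.
\end{lemma}
\begin{proof}
The left side is $i\partial_\epsilon\mathcal Z|_{\epsilon=0}$, where
\[
\mathcal Z=\Str\big(g^*\exp(-\square_h-i\alpha\ph-i\epsilon\widehat{\mathsf E})\big).
\]
Let $r=\dim\Fix g$, and let $\tau$ be the action of $g$ on constant one-forms. Put $T=i\alpha\mathsf Q+i\epsilon\mathsf E$, where $\mathsf Q$ is $1-q_j$ on $dz_j$ and $q_j$ on $d\bar z_j$. A prime denotes the block with $g_j=1$, and a double prime the complementary block.

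\smallskip\noindent\textbf{Step 1: separating the constant loops.}
The Feynman--Kac formula writes $\mathcal Z$ as an integral over $g$-twisted loops. The loop measure is Gaussian, of total mass $\prod|1-\gamma_j|^{-2}$. The modes $e^{-i\omega t}$ of the $j$-th coordinate, where $e^{i\omega}=g_j$, are independent and have variances $h^2(\omega+\alpha q_j)^{-2}$.

Write a loop as $z+hB_t$, where $z\in\Fix g$ collects the modes with $\omega=0$. The supertrace of a matrix $S$ on the exterior algebra is $\det(1-S)$. Hence
\begin{equation}\label{eq:FK}
\mathcal Z=\frac{J}{(\pi h^2)^r}\int_{\Fix g}e^{-\alpha^2|qz|^2/h^2}\,
\EE\Big[e^{-\int_0^1V(z+hB_t)dt}\det(1-\tau S)\Big]d^{2r}z,
\end{equation}
where $|qz|^2=\sum q_j^2|z_j|^2$ and
\[
S=\mathcal P\exp\Big(-\int_0^1\big(T+hA(z+hB_t)\big)dt\Big),\qquad
J=\frac{\prod_{g_j=1}(\alpha q_j)^2}{\prod_j|1-\gamma_j|^2}.
\]

Substitute $z=\tilde z\cos\theta$ and $\epsilon=\rho\eta$. The tangential components of $B$ have time average zero. So \eqref{eq:growth} bounds the integrand, and each derivative in $(\rho,\theta,\eta)$, by $e^{-c|\tilde z|^2}$ times a polynomial in $\tilde z$, uniformly in $\theta$. The prefactor becomes $J(\pi\rho^2)^{-r}$, and the determinant vanishes to order $2r$ at $\rho=0$. Thus $\mathcal Z$ is smooth in $(\rho,\theta,\eta)$, and we may expand in $\rho$ under the integral.

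\smallskip\noindent\textbf{Step 2: the second-order terms cancel.}
At a point $z\in\Fix g$, the matrix $A$ commutes with $\tau$, and the normal derivatives of $V$ and $A'$ vanish. Moreover,
\[
\EE[B^j_tB^l_t]=0,\qquad \EE[B^j_t\bar B^l_t]=\delta_{jl}v(g_j)+O(\rho),
\]
since $\sum\omega^{-2}=v(g_j)$, summed over $\omega\ne0$ with $e^{i\omega}=g_j$. Put $\Sigma=\sum_{j,l}v(g_j)|H_{jl}(z)|^2$. The first factor in the expectation has no term of order $\rho$, and its mean is
\begin{equation}\label{eq:boson}
e^{-V(z)}\big(1-h^2\Sigma+O(\rho^3)\big).
\end{equation}

The Magnus expansion gives $S=\exp(-W_0-W_1-W_2+O(\rho^4))$, with $W_0=T+hA(z)$. The term $W_1=h^2dA(\int B)$ has mean zero, and $W_1'=0$. The term $W_2=O(\rho^3)$ is the sum of $\frac12h^3\int d^2A(B,B)$ and a commutator that is linear in $B$. It also has mean zero, because each entry of $A$ is holomorphic or antiholomorphic.

The mixed blocks of $1-\tau S$ are $O(\rho^2)$, so they change the determinant by $O(\rho^{2r+3})$. Up to this order $W_1$ and $W_2$ enter the integrand linearly, and they drop out of the expectation. We may therefore replace $\det(1-\tau S)$ by
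\[
\det W_0'\cdot\exp\big(-\tfrac12\tr W_0'+\tfrac1{24}\tr W_0'^2\big)\cdot\det(1-\tau''e^{-W_0''}).
\]
Since $W_0''$ commutes with $\tau''$, the quadratic term in the logarithm of the last factor is $\frac12\tr(v(\tau'')W_0''^2)$. Also $A$ is off-diagonal, while $T$ and $\tau$ are diagonal. So the product equals
\[
\frac{\det(1-\tau e^{-T})}{\det T'}\,\det W_0'\cdot(1+h^2\Sigma)+O(\rho^{2r+3}).
\]
The term $h^2\Sigma$ cancels the one in \eqref{eq:boson}. We obtain
\begin{equation}\label{eq:zero}
\mathcal Z=\mathcal A(\alpha,\epsilon)\,\mathcal Z^0(\alpha/h,\epsilon/h)+\rho^3\cdot(\text{smooth}),
\end{equation}
where $\mathcal A=J\det(1-\tau e^{-T})/\det T'$ is smooth near $0$, and
\[
\mathcal Z^0(s,s')=\pi^{-r}\int_{\Fix g}e^{-s^2|qz|^2-V}\det(is\mathsf Q'+is'\mathsf E'+A')\,d^{2r}z .
\]
At $\theta=\pm\pi/2$ the terms $V$ and $hA$ disappear from \eqref{eq:FK}, and \eqref{eq:zero} holds with no error. So the error is divisible by $\cos\theta$.

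\smallskip\noindent\textbf{Step 3: differentiating in $\epsilon$.}
For $\epsilon=0$, supersymmetry gives $\mathcal Z=I$, and direct calculation gives $\mathcal A=I/I_g$. Hence $\mathcal Z^0(s,0)=I_g$. Put
\[
\Phi(s)=is\,\partial_{s'}\mathcal Z^0(s,0)/I_g .
\]
Conjugation by $\operatorname{diag}(1,-1)$ shows that $\mathcal Z^0$ is even, so $\Phi$ is even and $\Phi(0)=0$. Smoothness in $\theta$ gives smoothness at infinity, and $\Phi(\infty)/\alpha=i\partial_\epsilon\log\det T'$ at $\epsilon=0$. Finally, $i\partial_\epsilon\log\mathcal A=Y_{\mathsf E}/I-\Phi(\infty)/\alpha$ there. Applying $i\partial_\epsilon=i\rho^{-1}\partial_\eta$ to \eqref{eq:zero} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
Let $\Reg$ remove the terms $c/\alpha$ and $c\log|\alpha|/\alpha$ from an expansion at $\alpha=0$, and put $u=-i\alpha$. The expansion $\Li_s(e^t)=\Gamma(1-s)(-t)^{s-1}+\sum_l\zeta(s-l)t^l/l!$ shows that these are the only singular terms of $R(\gamma_j)$. In all cases,
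\begin{equation}\label{eq:reg}
\Reg R(\gamma_j)=R(g_j)+q_j\varrho(g_j)u+O(u^2),\qquad
\Reg(Y/I)=u\sum_jv(g_j)+O(u^2).
\end{equation}

By supersymmetry, $\Str(g^*\ph^{\,l}(e^{-t\square_h}-P))=0$ for all $l$. Hence
\[
\Theta_g(t,h)=i\partial_\alpha\Str\big(U(N-n)e^{-t\square_h}\big)\big|_{\alpha=0}.
\]
Lemma~\ref{lem:loop} for $\widehat{\mathsf E}=N$ now gives $\Theta_g(1,h)=ch^{-2}+I_g\sum v(g_j)+O(h)$. This is the formula for $\zeta_g$.

Next take $\widehat{\mathsf E}=N^{0,1}$. Define $\kappa$ by
\[
\int_t^\infty(\Phi-\Phi(\infty))\,d\log s^2=\kappa+\Phi(\infty)\log t^2-\int_0^t\Phi\,d\log s^2 .
\]
For small $\alpha\ne0$, integrate Proposition~\ref{prop:heat}(iii) in $h$, starting from the limit in Proposition~\ref{prop:fock}. This gives
\[
\cQ_{0,h}=\cQ^\sharp+I\Reg(Y_0/I)\log h^2-\frac I\alpha\int_0^{|\alpha|/h}\Phi\,d\log s^2+2\int_0^h\rho e\,dh',
\]
where $\cQ^\sharp=\cQ+\frac I\alpha(\kappa+\Phi(\infty)\log\alpha^2)$.

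The third term on the right is smooth in $\alpha$. It vanishes at $\alpha=0$, and its derivative there is a multiple of $h^{-2}$. The fourth term and its $\alpha$-derivative are continuous and $O(h)$, because $\partial_\alpha(\rho e)$ is bounded. Since $\cQ_{0,h}$ is smooth, $\cQ^\sharp$ is $C^1$ at $\alpha=0$.

In view of \eqref{eq:fock}, it follows that $L_g$ has at most a simple pole at $0$, and that $\cQ^\sharp=I\Reg(\cQ/I)$. The residue $c_{-1}(g)$ is determined by $\kappa$ and the weights of $\Fix g$, so it depends only on the restriction of $f$. Moreover, the finite parts of $\cQ_{0,h}(0)$ and $\cQ_{0,h}'(0)$ are the value and the derivative of $\cQ^\sharp$ at $0$.

We subtract the $L^2$ term of \eqref{eq:Q}. It is affine in $\log h$, and at $h=1$ it equals $\log\|\sigma\|^2_{h_f}-nI\log2$. Thus the function
\[
\mathcal G=I\cdot\Reg\Big(\frac{L_g}I+\sum_j\big(R(\gamma_j)+\log2\pi\big)+\gE\frac YI\Big)
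\]
satisfies $\partial_u\mathcal G(0)=-\FP\int_1^\infty\Theta_g\,dt/t$. By Proposition~\ref{prop:heat}(iv) it also satisfies $\mathcal G(0)=0$. With \eqref{eq:reg}, the second identity gives $c_0(g)$ and the first gives \eqref{eq:closed}. \qed

\begin{remark}
For $f=z^2/2$ one has $L_1/I_1(u)=-\log2\pi$, so $\cT_1=-\zeta'(-1)-\frac1{12}\log2$. This agrees with the harmonic oscillator, whose zeta function is $2^{-s}\zeta(s-1)$.
\end{remark}

\section{The BCOV invariant of a hypersurface}\label{sec:CY}
Here the weights are those of the Main Theorem. Put
\[
X=X_f,\qquad d=n-2,\qquad m_j=m/k_j,\qquad \delta=m/\textstyle\prod k_j .
\]
At least one weight equals $1$, since otherwise $m\ge\prod k_j>\sum k_j$; say $k_1=1$. For integers $a$ we write $K_a,M_a,\ell_a$ for the $\Z_m$-invariant sectors, and $\mu_a=\dim M_a$. Let $\omega$ be a K\"ahler form in $c_1(\cO_X(1))$, so that $\int_X\omega^d=\delta$.

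\subsection{The two Hodge metrics}
Let $\pi:\mathcal C\to X$ be the punctured cone $\{f=0\}\setminus\{0\}$. On $\C^n\setminus\{0\}$ choose a smooth $(1,0)$ vector field $Z$ with $Zf=1$, homogeneous of degree $-m$ under $\C^*$. For $\varphi\in K_a^n$ with $1\le a\le n-1$, set
\[
\nu_0=\iota_Z\varphi,\qquad \nu_l=-\iota_Z\bp\nu_{l-1},\qquad \nu=\textstyle\sum\nu_l .
\]
Then $\bp_f\nu=\varphi$. The form $\nu_l$ has type $(n-1-l,l)$ and degree $(a-1-l)m$, and it is killed by $\iota_{\bar\cE}$. So $\iota_{\cE}\nu_{a-1}|_{\mathcal C}=\pi^*\beta$ for a $\bp$-closed form $\beta$ on $X$. Its class
\[
\res\varphi\in H^{a-1}(X,\Omega^{n-1-a})
\]
is the Carlson--Griffiths representative of the residue \cite{CG}. In particular $\eta=\res(dz_1\wedge\dots\wedge dz_n)$ is the Poincar\'e residue, up to sign.

Let $\widetilde\Omega^l$ be the sheaf of $\C^*$-invariant holomorphic $l$-forms on $\mathcal C$. There is an exact sequence
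\begin{equation}\label{eq:euler}
0\to\Omega^l_X\to\widetilde\Omega^l\xrightarrow{\ \iota_{\cE}\ }\Omega_X^{l-1}\to0 .
\end{equation}
Its connecting map is, up to sign, the product with the algebraic Chern class $c=2\pi i[\omega]$. Hence $\res\varphi$ is primitive.

The following lemma supplies the exact constant in the genus-zero comparison of \cite{FanLanYang,TY}.

\begin{lemma}\label{lem:hodge}
$\|\res\varphi\|^2_{L^2}=\dfrac m{4\pi^2}\,h_f(\varphi,\varphi)$.
\end{lemma}
\begin{proof}
We write $\doteq$ for equality up to a constant of modulus one. Let $w$ be the harmonic representative of $\varphi$. Schwartz forms pull back to smooth, rapidly decreasing forms on $\cO_X(-1)$, and $df$ vanishes on $\mathcal C$. So $\pi_*w$ is closed under $\partial$ and $\bp$. Only the $S^1$-invariant component $w^{n-a,a}$ contributes to it.

Let $\phi$ be an $S^1$-invariant cutoff function equal to $1$ near $0$. Then $w$ is cohomologous, through Schwartz forms, to $\phi\varphi+\bp\phi\wedge\nu$. Integration along the fibres gives $[\pi_*w]\doteq2\pi\res\varphi$.

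Let $\mathsf R=\bp(1/f)$, a current on $\C^n\setminus\{0\}$. It satisfies $f\mathsf R=0$ and $\mathsf R\wedge df=2\pi i[\mathcal C]$. Since $[\bp_f,\iota_{\cE}]=mf$, we find
\[
\bp_f\Big(\frac{\iota_{\cE}\varphi}f-\mathsf R\wedge\sum_{l\le a-2}\iota_{\cE}\nu_l\Big)=m\varphi-2\pi i\,[\mathcal C]\wedge\pi^*\beta .
\]
The currents in parentheses are homogeneous of nonnegative degree. So, by rescaling a cutoff, Stokes' theorem has no boundary term at $0$ when they are paired with a Schwartz $n$-form.

We pair with $*\bar w$. The form $\bar w$ is harmonic and primitive. Thus $*\bar w$ is obtained from it by the Weil operator, up to a phase, and is killed by $\bp-df\wedge$. Therefore
\[
m\,h_f(\varphi,\varphi)=m\int\varphi\wedge*\bar w\doteq2\pi\int_X\beta\wedge\overline{\pi_*w}\doteq\int_X\pi_*w\wedge\overline{\pi_*w}.
\]
The modulus of the last integral is $4\pi^2\|\res\varphi\|^2_{L^2}$, since the class is primitive.
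\end{proof}

The link of $f$ is $(d-1)$-connected \cite{Mil}. By the Gysin sequence, $H^l(X,\Z)$ is generated by a power of $[\omega]$ for even $l<d$, and vanishes for odd $l<d$. Hence $H^\bullet(X,\Omega^p)$ is the sum of $\C c^p$ and the primitive part of $H^{d-p}(X,\Omega^p)$.

\subsection{Integral generators}
Let $a_j$ be the coefficient of $z_j^{m_j}$ in $f$. Let $\mathcal U$ be the open subscheme of the space of coefficients over $\Z$ on which $a_j$ is invertible whenever $k_j>1$, and $X_f$ is smooth. By coprimality, a polynomial with $k_j>1$ and $a_j=0$ is critical along the $z_j$-axis. So $\mathcal U(\C)$ contains every $f$ in the Main Theorem.

\begin{lemma}\label{lem:U}
The map $\mathcal U\to\operatorname{Spec}\Z$ is surjective. Besides the divisors $\{a_j=0\}$, the complement of $\mathcal U$ contains at most one prime divisor.
\end{lemma}
\begin{proof}
Consider a point, in any characteristic, at which $\mathbb G_m$ acts freely. Let $J$ index its nonzero coordinates. For $j,l\in J$, the ratios of the monomials $z_j^{m_j-k_l}z_l^{k_j}$ and $z_j^{m_j}$ generate the character lattice of the torus $\mathbb G_m^J/\mathbb G_m$. For $l\notin J$, the number $m-k_l$ lies in the semigroup generated by the $k_j$ with $j\in J$. This is clear if one of them is $1$; otherwise it follows from $m-k_l\ge k_jk_{j'}-1$ for distinct $j,j'\in J$.

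So the polynomials of degree $m$ generate $1$-jets at the point. The pairs consisting of such a point and a polynomial singular there form a vector bundle over an irreducible scheme. Its image is irreducible, and has positive codimension in every fibre over $\Z$.
\end{proof}

Write $\lambda(\mathcal F)$ for the determinant of cohomology \cite{KM}, and put
\[
y_a=2(-1)^n(\mu_1+\dots+\mu_{a-1})\log m-2\log\delta .
\]

\begin{lemma}\label{lem:gen}
Let $-1\le p\le d$ and $a=n-1-p$. For $p\ge0$, the class $c^p$ and the map $\res$ identify $\lambda(\Omega^p_X)^{(-1)^p}$ with $\det K_a$; for $p=-1$ both lines are trivial. There is a generator $\sigma_p$ of this line over $\mathcal U$ with $\log\|\sigma_p\|^2_{\mon}=y_a$. In particular, $\ell_n-y_n=\log|u_0|^2$ for some $u_0\in\cO(\mathcal U)^\times$.
\end{lemma}
\begin{proof}
For $p=d$, the class $c^d$ has trace $\pm\delta$, and $K_1=\C\,dz_1\wedge\dots\wedge dz_n$. So we may take $\sigma_d=(c^d/\delta)\otimes\eta^{(-1)^n}$.

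Now let $0\le l\le d$ and $a=n-l$. The form $df$ vanishes nowhere on the cone. Hence, over $\mathcal U$, the map $df\wedge$ resolves $\widetilde\Omega^l$ on the right by the sheaves
\[
\bigoplus_{|J|=s}\cO_X\Big((s-l)m-\sum_{j\in J}k_j\Big),\qquad l<s\le n .
\]
All these twists are positive, so the sheaves have no higher cohomology. Their global sections form the complex $K_a/fK_{a-1}$. The one exception is $l=0$, where this complex has the additional term $K_n^0=H^0(\cO_X)$, spanned by $c^0$. With \eqref{eq:euler} we obtain an isomorphism over $\mathcal U$,
\begin{equation}\label{eq:rec}
\lambda(\Omega^{l-1}_X)^{(-1)^{l-1}}\simeq\lambda(\Omega^l_X)^{(-1)^l}\otimes\det K_a\otimes(\det K_{a-1})^{-1}.
\end{equation}
We define $\sigma_{l-1}$ as the product of $\sigma_l$ and the monomial generators.

Over $\C$, multiplication by $f$ is zero on $M$. So $K_a/fK_{a-1}$ has cohomology $M_a$ in degree $n$, and the connecting map identifies its cohomology in degree $n-1$ with $M_{a-1}$. In the long exact sequence of \eqref{eq:euler}, $c^{l-1}$ maps to $\pm c^l$. By construction, $M_a$ maps onto the primitive part of $H^{a-1}(\Omega^{l-1})$ by $\pm\res$. This map is injective by Lemma~\ref{lem:hodge}.

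It remains to follow $\varphi\in K^n_{a-1}$. On the cone, $\iota_{\cE}$ anticommutes with $df\wedge$. So the image of $\res\varphi$ in $H^{a-2}(\widetilde\Omega^l)$ is represented by $\pm\iota_{\cE}\varphi$. Since $df\wedge\iota_{\cE}\varphi=mf\varphi$, the connecting map sends it to $\pm m\varphi$. Thus the two identifications of $M_{a-1}$ differ by the factor $m$, and
\[
\log\|\sigma_{l-1}\|^2_{\mon}-\log\|\sigma_l\|^2_{\mon}=2(-1)^n\mu_{a-1}\log m .
\]
The lemma follows by induction, with $u_0=\sigma_{-1}^{-1}$.
\end{proof}

\subsection{The formula}
Put $\chi=\chi(X)$ and
\begin{equation}\label{eq:Xi0}
\begin{aligned}
\Xi_0={}&\Big(\frac{n(6d-1)\chi}{12}-4\binom n3\Big)\log2\pi+\Big\lfloor\frac{d^2}4\Big\rfloor\log\delta\\
&+\Big(\frac{d(d+1)(2d+1)}6-\frac{(3d^2+d-1)\chi}{12}\Big)\log m .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:CY}
There is $u_1\in\cO(\mathcal U)^\times\otimes\mathbb Q$ such that
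\[
\log\tau^{\BCOV}(X_f)=\frac\chi{12}\log h_f(w_0,w_0)+\sum_{a=1}^{n-1}(n-1-a)\ell_a+\log|u_1(f)|^2+\Xi_0 .
\]
\end{proposition}
\begin{proof}
Apply \eqref{eq:ARR} to $\sigma=\bigotimes_{p=0}^d\sigma_p^{\,p}$ and $\eta$. In the sums below, $a=n-1-p$. By Lemmas~\ref{lem:hodge} and \ref{lem:gen},
\begin{gather*}
(2\pi)^{-d}\|\eta\|^2=m(2\pi)^{-n}h_f(w_0,w_0),\\
\log\|\sigma_p\|^2=y_a-\ell_a+\log\big((2\pi)^{2p}\|\omega^p\|^2\big)+(-1)^n\mu_a\log\frac m{4\pi^2},
\end{gather*}
where $\|\omega^p\|^2=\delta\,p!/(d-p)!$.

For the covolumes of the appendix, we have $V_{2p}=\|\omega^p\|^2$ when $2p<d$. Poincar\'e duality gives $V_d=1$, and $V_{2p}=\|\omega^p\|^2/\delta^2$ when $2p>d$. Adding these contributions,
\[
\begin{aligned}
\log B+\log\|\sigma\|^2={}&-\sum p\,\ell_a-\lfloor d^2/4\rfloor\log\delta+2\sum p^2\log2\pi\\
&+(-1)^n\sum\mu_a(p^2\log m-2p\log2\pi).
\end{aligned}
\]
Hodge symmetry gives $(-1)^n\sum p\mu_a=\frac d2(\chi-d-1)$. For $c_1=0$, the Libgober--Wood identity \cite{LW} reads $\sum(-1)^{p+q}(p-\frac d2)^2h^{p,q}=\frac{d\chi}{12}$. It gives
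\[
(-1)^n\sum p^2\mu_a=\tfrac1{12}d(3d+1)\chi-\sum p^2 .
\]
Substitution in \eqref{eq:ARR} yields \eqref{eq:Xi0}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
\subsection{Averaging over the group}
Write $e^{-u}I_g(u)=I_g(1+\kappa_1u+\kappa_2u^2+\cdots)$. Explicitly,
\[
\kappa_1(g)=\frac n2-1-\sum_{g_j\ne1}\frac{1+g_j}{2(1-g_j)},\qquad
\kappa_2(g)=\frac{\kappa_1(g)^2}2+\frac12\sum_j(1-2q_j)v(g_j).
\]
When $\sum q_j=1$, we have
\[
\kappa_2(1)-\tfrac1{12}=\beta_n:=\tfrac1{24}(n-1)(3n-8).
\]

\begin{lemma}\label{lem:avg}
Let $n\ge1$. Suppose that each $k_j$ divides $m$, that $G\supset\Z_m$, and that $g_j^{m_j}=1$ for all $g\in G$. Let $\ell_a$ refer to the $G$-invariant sectors. Then
\begin{equation}\label{eq:avg}
\ell_n=\frac1{|G|}\sum_gI_gc_{-1}(g),\qquad
\frac1{|G|}\sum_g\cT_g(f)=\sum_{a=1}^{n-1}(n-1-a)\ell_a+\Xi(f),
\end{equation}
where
\begin{equation}\label{eq:Xi}
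\begin{aligned}
\Xi(f)=\frac1{|G|}\sum_gI_g\Big[&\big(\tfrac1{12}-\kappa_2(g)\big)c_{-1}(g)\\
&+\sum_j\Big(\kappa_1(g)\big(R(g_j)+\log2\pi\big)+q_j\varrho(g_j)+v(g_j)\log2\Big)\Big].
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The average of $e^{-u}L_g$ is $\sum_{a\ge1}e^{(n-1-a)u}\ell_a$. By Lemma~\ref{lem:rational}, $\ell_a$ is a quasi-polynomial for $a\ge n$, and the series can have poles only where $e^u=1$. The pole at $u=0$ is at most simple, by Theorem~\ref{thm:closed}. So $\ell_a=\ell_n$ for $a\ge n$, and the tail of the series is $\ell_n/(e^u-1)$.

Taking residues gives the first identity. The coefficient of $u$ in $e^{-u}L_g$ is $I_g(c_1+\kappa_1c_0+\kappa_2c_{-1})$, and in $1/(e^u-1)$ it is $\frac1{12}$. The second identity now follows from Theorem~\ref{thm:closed}.
\end{proof}

For sums in separate variables, both $L_g/I_g(u)$ and $\cT_g/I_g$ are additive. For $az^l$, the differential of $K$ multiplies monomials by $la$, and $\Delta_{az^l}$ is unitarily equivalent to $|a|^{2/l}\Delta_{z^l}$. Let $f_0=\sum z_j^{m_j}$. For $f=\sum a_jz_j^{m_j}$ we conclude that
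\begin{equation}\label{eq:fermat}
c_{-1}(g)=\sum_{g_j=1}\frac{\log|m_ja_j|^2}{1-q_j},\qquad
\cT_g(f)=\cT_g(f_0)+I_g\sum_j\frac{v(g_j)}{m_j}\log|a_j|^2 .
\end{equation}
In particular, $\ell_n(f_0)$, $\Xi(f_0)$ and $\Xi(z_j^{m_j})$ are explicit numbers.

\subsection{Comparison of the two sides}
Take $G=\Z_m$. An element $g\ne1$ fixes the $z_j$-axis if $g^{k_j}=1$, which happens for at most one $j$. Otherwise it fixes only the origin. Hence
\[
\cT^{\LG}(f)=\sum_{a=1}^{n-1}(n-1-a)\ell_a+\Xi(f)+\sum_j(k_j-1)\,\Xi(a_jz_j^{m_j}).
\]
By Proposition~\ref{prop:CY}, the function $\mathcal D=-2(F_1^{\LG}-F_1^{\BCOV})$ is
\begin{equation}\label{eq:D}
\mathcal D=\Xi(f)+\sum_j(k_j-1)\,\Xi(a_jz_j^{m_j})-\log|u_1|^2-\Xi_0 .
\end{equation}

\noindent\textbf{Step 1: reduction to Fermat polynomials.}
For $g\ne1$, the coefficient $c_{-1}(g)$ depends only on $f|_{\Fix g}$, so it is given by \eqref{eq:fermat} for every $f$. We eliminate $c_{-1}(1)$ by \eqref{eq:avg}. This shows that $\Xi(f)+\beta_n\ell_n$ is an affine function of the $\log|a_j|$ with $k_j>1$.

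On Fermat polynomials, $\ell_n$ depends nontrivially on $\log|a_1|$, by \eqref{eq:avg} and \eqref{eq:fermat}. Thus $u_0$ and the $a_j$ with $k_j>1$ are multiplicatively independent. By Lemma~\ref{lem:U} they span $\cO(\mathcal U)^\times\otimes\mathbb Q$. Hence
\[
\log|u_1|^2=t(\ell_n-y_n)+\sum_{k_j>1}t_j\log|a_j|^2
\]
with rational $t,t_j$ and no further constant.

It follows that $\mathcal D$ is an affine function of $\ell_n$ and these $\log|a_j|$, in which $\ell_n$ has coefficient $-\beta_n-t$. If $\mathcal D$ is constant on Fermat polynomials, then it is constant everywhere and $t=-\beta_n$.

\smallskip\noindent\textbf{Step 2: constancy on Fermat polynomials.}
These polynomials define isomorphic varieties, so $F_1^{\BCOV}$ is constant on them. By Lemma~\ref{lem:hodge}, $h_f(w_0,w_0)$ is proportional to $\prod|a_j|^{-2/m_j}$. Let $I_g^{(j)}$ be the index of $z_j^{m_j}$; it is $1-m_j$ if $g_j=1$, and $1$ otherwise. By \eqref{eq:fermat}, we must show that for each $j$
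\begin{equation}\label{eq:chi}
12\sum_gv(g_j)\big(I_g+(k_j-1)I_g^{(j)}\big)=m\chi .
\end{equation}

We use $\sum_{x\in\Z_l\setminus\{1\}}v(x)=(l^2-1)/12$. It gives $12\sum_gv(g_j)I_g^{(j)}=m(m_j-1)$. The difference $I_g-I_g^{(j)}$ equals $I_1-1+m_j$ for $g=1$. It equals $-m_l$ for $g\in\Z_{k_l}\setminus\{1\}$ with $l\ne j$, and vanishes otherwise. Since the weights are coprime and have sum $m$, the left side of \eqref{eq:chi} is
\[
k_jm(m_j-1)+I_1-1+m_j-\sum_{l\ne j}m_l(k_l^2-1)=I_1-1+\sum_lm_l .
\]
The right side is $m(n-1)+\sum_gI_g$, which has the same value.

\smallskip\noindent\textbf{Step 3: the constant.}
Evaluating \eqref{eq:D} at $f_0$ gives
\begin{equation}\label{eq:Ck}
-2C(k)=\Xi(f_0)+\sum_j(k_j-1)\,\Xi(z_j^{m_j})+\beta_n\big(\ell_n(f_0)-y_n\big)-\Xi_0 .
\end{equation}
Here $y_n=2(\chi-n+1)\log m-2\log\delta$ and $m\chi=\prod(1-m_j)-1+\sum m_j$. The other terms are given by \eqref{eq:Xi0} and \eqref{eq:avg}--\eqref{eq:fermat}.

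Finally let all $k_j=1$, so that $m=\delta=n$, $I_1=(1-n)^n$, and $I_g=1$ for $g\ne1$. Write $\Li_s(g)=n^{-s}\sum_{l=1}^ng^l\zeta(s,l/n)$, and use Lerch's formula $\partial_s\zeta(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$. We get
\begin{gather*}
\sum_g\varrho(g)=2n^2\zeta'(-1)+\frac{n^2}6\log n,\\
-\sum_{g\ne1}\frac{1+g}{2(1-g)}R(g)=\frac{(n-1)(n-2)}6\log n+\sum_{l=1}^{n-1}(2l-n)\log\Gamma\Big(\frac ln\Big).
\end{gather*}
Since $R(\bar g)=-R(g)$, formula \eqref{eq:Xi} becomes
\[
\begin{aligned}
\Xi(f_0)+\beta_n\ell_n(f_0)={}&2\chi\zeta'(-1)+\frac{n\chi}{12}\log2+\frac{nd(\chi-n+1)}2\log2\pi\\
&+\Big(\binom n3+\frac n6\Big)\log n+n\sum_{l=1}^{n-1}(2l-n)\log\Gamma\Big(\frac ln\Big).
\end{aligned}
\]
Subtracting $\beta_ny_n=2\beta_n(\chi-n)\log n$ and $\Xi_0$ gives \eqref{eq:Cn}. \qed

\begin{remark}
The sectors $g'\ne1$ cannot be omitted when some $k_j>1$. They contribute $m(k_j-1)(m_j-1)\ne0$ to \eqref{eq:chi}, so without them $F_1^{\LG}$ would change when $z_j$ is rescaled.
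\end{remark}

\begin{remark}
For $k_j=1$, Proposition~\ref{prop:CY} holds with $u_1=u_0^{-\beta_n}$. For plane cubics it gives Kronecker's limit formula $\tau^{\BCOV}=2\operatorname{Im}(\tau)|\eta(\tau)|^4$, with Dedekind's $\eta$. For the Fermat quartic it gives $(2\pi)^{-4}$, the value obtained directly from a Ricci-flat metric.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:mirror}}
We write $\equiv$ for equality up to a term independent of $\psi$. The restriction of $f_\psi$ to a proper coordinate subspace does not depend on $\psi$. So the terms with $g'\ne1$ are constant, and so is $c_{-1}(g)$ for $g\ne1$. Lemma~\ref{lem:avg} gives
\[
\cT^{\LG}(f_\psi,G)\equiv\sum_{a=1}^{n-1}(n-1-a)\ell_a-\beta_n\ell_n .
\]

For the group $\Z_n$, Cayley's formula \cite[Chapter~13]{GKZ} says that $(-1)^n\ell_n$ is the logarithm of the squared modulus of the resultant of the $\partial_jf$. Along the pencil, this resultant vanishes only at $\psi^n=1$, to the order $n^{n-2}$, which is the number of nodes. Since $|G|=n^{n-1}$, \eqref{eq:avg} shows that for $G$ we have $\ell_n\equiv(-1)^n\log|1-\psi^n|^2$.

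Now let $a\le n-1$, and put $\Pi=z_1\cdots z_n$. The $G$-invariant part of $K_a$ has a basis of forms $\Pi^lz^{n\nu}\,d\log z_J$ with $0\le l\le a$. The term of $df_\psi$ containing $\psi$ raises $l$. So the complex is filtered, and its graded complex is that of $f_0$. Hence its cohomology is spanned by $\varphi_a=\Pi^{a-1}dz_1\wedge\dots\wedge dz_n$, and the monomial norm of $\varphi_a$ is independent of $\psi$. By Lemma~\ref{lem:hodge}, $-2F_1^{\LG}(f_\psi,G)$ is therefore, up to a constant,
\[
\frac{\chi(Z_\psi)}{12}\log\|\res\varphi_1\|^2-(-1)^n\Big(\sum_{a=1}^{n-1}(n-1-a)\log\|\res\varphi_a\|^2+\beta_n\log|1-\psi^n|^2\Big).
\]

By \cite[Theorem~5.1]{EFM2}, this expression equals $\log\tau^{\BCOV}(Z_\psi)$ up to a constant. In that reference the ambient space has dimension $n-1$, and the formula is written with sections proportional to $\psi^a\res\varphi_a$. The resulting power of $\psi$ cancels the explicit one in their formula. \qed

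\appendix
\section{The genus-one BCOV invariant}
We use the normalization of \cite[Definition~5.7]{EFM}, which is also that of \cite{TY1}. Let $X$ be a CY manifold of dimension $d$, with K\"ahler form $\omega$ and holomorphic volume form $\eta$. All $L^2$ norms are taken with the volume form $\omega^d/d!$. Let $V_l$ be the squared covolume of $H^l(X,\Z)/\mathrm{torsion}$, and put
\begin{gather*}
T=\prod_{p,q}(\det\Delta_{\bp}^{p,q})^{(-1)^{p+q}pq},\qquad
B=\prod_lV_l^{(-1)^{l+1}l/2},\\
\log A=-\frac1{12}\int_X\log\Big(\frac{(2\pi)^d|\eta|^2}{\|\eta\|^2}\Big)\,c_d(X,\omega).
\end{gather*}
Then $\tau^{\BCOV}=AT/B$ is independent of $\omega$, and $F_1^{\BCOV}=-\frac12\log\tau^{\BCOV}$.

The following is \cite[Theorem~2.3]{EFM2}, a consequence of the Gillet--Soul\'e theorem \cite{GS}. Let $\mathcal X\to S$ be a smooth projective family of CY varieties of dimension $d$ and Euler characteristic $\chi$. Assume that $S$ is regular, integral, flat and quasi-projective over $\Z$, and that it maps onto $\operatorname{Spec}\Z$ with geometrically connected fibres. Suppose that $\sigma$ generates $\bigotimes_p\lambda(\Omega^p)^{(-1)^pp}$ and $\eta$ generates $H^0(\Omega^d)$ over $S$. Then there is $u_1\in\cO(S)^\times\otimes\mathbb Q$ such that
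\begin{equation}\label{eq:ARR}
\log\big(AT\|\sigma\|^2\big)-\frac{d^2\chi}2\log2\pi=\frac\chi{12}\log\frac{\|\eta\|^2}{(2\pi)^d}+\log|u_1|^2 .
\end{equation}
The powers of $2\pi$ appear because the $L^2$ products in \cite{EFM2} are $(2\pi)^{-d}$ times ours.

\begin{thebibliography}{99}
\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes, \emph{Comm. Math. Phys.} 165 (1994), 311--427.
\bibitem{Bis} J.-M. Bismut, Equivariant short exact sequences of vector bundles and their analytic torsion forms, \emph{Compositio Math.} 93 (1994), 291--354.
\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, Analytic torsion and holomorphic determinant bundles III, \emph{Comm. Math. Phys.} 115 (1988), 301--351.
\bibitem{BG} J.-M. Bismut and S. Goette, Holomorphic equivariant analytic torsions, \emph{Geom. Funct. Anal.} 10 (2000), 1289--1422.
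\bibitem{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics, \emph{Publ. Math. IH\'ES} 74 (1991).
\bibitem{CG} J. Carlson and P. Griffiths, Infinitesimal variations of Hodge structure and the global Torelli problem, in \emph{Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers}, 1980, 51--76.
\bibitem{CV} S. Cecotti and C. Vafa, Topological--anti-topological fusion, \emph{Nuclear Phys. B} 367 (1991), 359--461.
\bibitem{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures, \emph{Duke Math. J.} 170 (2021), 379--454.
\bibitem{EFM2} D. Eriksson, G. Freixas i Montplet and C. Mourougane, On genus one mirror symmetry in higher dimensions and the BCOV conjectures, \emph{Forum Math. Pi} 10 (2022), e19.
\bibitem{Fan} H. Fan, Schr\"odinger equations, deformation theory and $tt^*$-geometry, arXiv:1107.1290.
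\bibitem{FF} H. Fan and H. Fang, Torsion type invariants of singularities, \emph{Vietnam J. Math.} 49 (2021), 381--432.
\bibitem{FanLanYang} H. Fan, T. Lan and Z. Yang, Constructing the LG/CY isomorphism between $tt^*$ geometries, arXiv:2210.16747.
\bibitem{FLY} H. Fang, Z. Lu and K.-I. Yoshikawa, Analytic torsion for Calabi--Yau threefolds, \emph{J. Differential Geom.} 80 (2008), 175--259.
\bibitem{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{GS} H. Gillet and C. Soul\'e, An arithmetic Riemann--Roch theorem, \emph{Invent. Math.} 110 (1992), 473--543.
\bibitem{Gu} B. G\"uneysu, Multiplicative matrix-valued functionals and the continuity properties of semigroups corresponding to partial differential operators with matrix-valued coefficients, \emph{J. Math. Anal. Appl.} 380 (2011), 709--725.
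\bibitem{KM} F. Knudsen and D. Mumford, The projectivity of the moduli space of stable curves I, \emph{Math. Scand.} 39 (1976), 19--55.
\bibitem{LW} A. Libgober and J. Wood, Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types, \emph{J. Differential Geom.} 32 (1990), 139--154.
\bibitem{Mil} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton University Press, 1968.
\bibitem{Tang} X. Tang, $tt^*$ geometry, singularity torsion and anomaly formulas, arXiv:1710.03915.
\bibitem{TY} X. Tang and J. Yan, CY/LG correspondence for Weil--Petersson metrics and $tt^*$ structures, \emph{J. Geom. Phys.} 216 (2025), 105545.
\bibitem{TY1} X. Tang and J. Yan, The genus-one B-model Calabi--Yau/Landau--Ginzburg correspondence, arXiv:2610.33984.
\end{thebibliography}
\end{document}
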